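\documentclass[12pt]{article} \textwidth=6in \oddsidemargin=0in
\usepackage{amsmath,amssymb}
\begin{document}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\bc{\begin{center}} \def\ec{\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}}
\def\noi{\noindent} \def\vs{\vspace{1ex}} \def\qed{\hfill$\Box$\vs}
\def\R{\mathbb R} \def\iy{\infty} \def\la{\lambda} \def\al{\alpha}
\def\ep{\varepsilon} \def\Om{\Omega} \def\De{\Delta} \def\de{\delta}
\def\s{\sigma} \def\g{\gamma} \def\vt{\vartheta}
\def\lb{\langle} \def\rb{\rangle} \def\cS{\mathcal S}
\def\sgn{{\rm sgn}} \def\Re{{\rm Re}\,}

\bc{\large\bf On the Decay of Correlations\\\vspace{1ex} in the Attractive Delta-Function Fermi Gas}\ec

\begin{abstract}
We prove that the one-particle density matrix in the ground state of the attractive delta-function Fermi gas decays exponentially, at every coupling and density. Hence the momentum distribution is analytic and there is no Fermi surface. The bound on the correlation length has the BCS form, Fermi velocity divided by pairing gap. It follows from a clustering theorem for one-dimensional continuum fermions with a spin gap, whose proof uses neither integrability nor a Lieb-Robinson bound.
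\end{abstract}

\bc{\bf 1. Introduction}\ec

In 1967 Gaudin \cite{gaudin} and Yang \cite{yang} solved the gas of spin-1/2 fermions on a circle of length $L$ with Hamiltonian
\[H_N=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}-2c\sum_{i<j}\de(x_i-x_j).\]
We take $c>0$, so the interaction is attractive. Put
\be a_n(x)=\frac{nu}{\pi(x^2+n^2u^2)},\qquad s(x)=\frac1{4u\cosh(\pi x/2u)},\label{kernels}\ee
where for the gas $u=c/2$. In the thermodynamic limit the density $\rho$ is tied to a parameter $B$ by the {\it Gaudin integral equation}
\be f(\la)+\int_{-B}^Ba_2(\la-y)f(y)\,dy=1,\qquad \rho=\frac2\pi\int_{-B}^Bf(\la)\,d\la.\label{gaudineq}\ee
The dimensionless coupling is $\g=c/\rho$ and the Fermi momentum is $k_F=\pi\rho/2$. Starting from this equation Tracy and Widom \cite{TW} proved that the energy per particle is $\rho^2(\pi^2/12-\g/2+o(\g))$ as $\g\to0$, and gave a method for finding further terms. Mari\~no and Reis \cite{MR} computed many terms and found that the series diverges, at a rate governed by the pairing gap.

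No term of the series shows what is thought to be the main feature of the gas. For arbitrarily small $\g$ the ground state should consist of Cooper pairs. Breaking a pair should cost an energy $2\De$, where
\be \De\sim\frac8\pi\,k_F^2\,\sqrt{\g/\pi}\;e^{-\pi^2/2\g}\qquad(\g\to0)\label{KO}\ee
according to Krivnov and Ovchinnikov \cite{KO} (see also \cite{FRZ}). The one-particle density matrix, which for the free gas is $\sin k_Fx/\pi x$, should then decay exponentially, on a length of order $k_F/\De$. This is the picture of Luther and Emery \cite{LE}; for a recent account see \cite{cui}. The Bethe Ansatz gives a formula for $\De$, but the statement about correlations has rested on bosonization. Here we prove it.

Let $H$ be the Hamiltonian on Fock space, $N$ the number of particles, and $D=N_\uparrow-N_\downarrow$. Let $\Om$ be any normalized ground state of $H-\mu N$ that is an eigenvector of $N$ and of the translations, and write $\lb\,\cdot\,\rb$ for expectations in $\Om$. We shall see that for $\mu>-c^2/4$ the equation
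\be \ep(\la)=2\la^2-c^2/2-2\mu-(a_2*\ep_-)(\la)\label{dressed}\ee
has exactly one continuous solution for which $\ep_-$ has compact support. (Throughout, $\ep_-=\min(\ep,0)$ and $\ep_+=\max(\ep,0)$.) This support is an interval $[-B,B]$, which determines $\rho$ by (\ref{gaudineq}), and every $\rho>0$ occurs. Define
\be \De=\int_{-\iy}^\iy s(\la)\,\ep_+(\la)\,d\la>0.\label{Delta}\ee

\noi{\bf Theorem 1}. {\it There is an absolute constant $C$ such that for all $c>0$ and $\mu>-c^2/4$ we have $\lb N\rb/L\to\rho$ and, for either spin $\s$,
\be \limsup_{L\to\iy}|\lb\psi_\s^*(x)\,\psi_\s(0)\rb|\le C\,(\rho+c)\,e^{-|x|/\xi},\qquad \xi=C\,\frac{\rho+c}{\De}.\label{main}\ee
As $\g\to0$ the number $\De$ satisfies {\rm(\ref{KO})}.}
\vs

Thus every limiting momentum distribution is analytic in the strip $|{\rm Im}\,k|<1/\xi$: the weakest attraction destroys the Fermi surface. The bound on the correlation length has the predicted order both as $\g\to0$ and as $\g\to\iy$, when $\De\sim c^2/4$ and a pair has size $1/c$.

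We know of no earlier proof of exponential decay in this model, at any coupling. Renormalization group methods control the lattice model at weak repulsion \cite{mas}, but for attraction the effective coupling grows. On a lattice a gap implies exponential decay, by the theorems of Hastings and Koma \cite{HK} and Nachtergaele and Sims \cite{NS}. Their proofs need a Lieb-Robinson bound on the speed of propagation. In the continuum there is no maximal speed, and the substitutes known to us \cite{GNRS,HLS} require an ultraviolet regularization of the interaction. Our main step is a clustering theorem that does without such a bound.

It holds for a general pair potential $V=-2c\,\de+V_1$, where $V_1$ is even, bounded and of finite range. By a choice of the unit of length we may assume that $|c|,\,|\mu|,\,|V_1|\le1$ and that $V_1$ vanishes outside $[-1,1]$. We write $D_I$ for the number of up spins minus the number of down spins in an interval $I$.
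\vs

\noi{\bf Theorem 2}. {\it Suppose that for some $h\in(0,1]$
\be \inf{\rm spec}\,(H-\mu N-hD)=\inf{\rm spec}\,(H-\mu N)+o(L).\label{gap}\ee
Let $O$ be a bounded operator localized in the union of $I$ and the set of points at distance at least $r$ from $I$, and suppose $[D_I,O]=qO$ with $q\ne0$. Then, with an absolute constant $C$,}
\[\limsup_{L\to\iy}|\lb O\rb|\le C\,\|O\|\,e^{-hr/C}.\]

This covers spin and triplet-pair correlations as well as the density matrix. The hypothesis is purely thermodynamic. It says that a weak field does not magnetize the gas.

The idea of the proof is this. The operator $O$ shifts a smoothed version $\Phi$ of $D_I$, so it is enough to show that $\Phi$ is rarely far from zero. A gap gives a Poincar\'e inequality, and from it one gets exponential tails in the manner of Agmon \cite{agmon} and Gromov and Milman \cite{GM}. With a linear smoothing this yields only $e^{-\sqrt r}$, because all the particles within distance $r$ contribute to $\nabla\Phi$. We round the smoothing off to half-integers on every dyadic scale. Then only a few small intervals contribute, and the gap bounds their number by the energy. To use the gap locally we combine a variational argument of Bratteli, Kishimoto and Robinson \cite{BKR} with a twist like that of Lieb, Schultz and Mattis \cite{LSM}.

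To deduce Theorem 1 we need (\ref{gap}) with $h=\De$. This is the value found long ago from the Bethe Ansatz, but we could not find a complete proof in the literature (compare \cite[App.~B]{ARS}), so we include one. It goes through the Hubbard chain and the equations of Lieb and Wu \cite{LW1}. In \cite{LW2} they left open whether their solution is the ground state. Goldbaum \cite{gold} constructed a connected family of real solutions, gave an algebraic argument for this identification following Yang and Yang \cite{YY}, and found the thermodynamic limit at half filling and zero magnetization. We need all fillings and magnetizations. We borrow from these papers both the idea of algebraic continuation and the use of positive kernels.

We do not prove a lower bound for the correlation length, nor the power law expected for singlet pairs. For $V_1\ne0$ the condition (\ref{gap}) remains a hypothesis.

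Sections 2 and 3 prove Theorem 2. Sections 4 and 5 establish the gap on the lattice, and Section 6 transfers it to the gas and proves (\ref{main}). In the last section we derive (\ref{KO}) from the formulas of \cite{TW}.

\bc{\bf 2. Generalities}\ec

In this section and the next the assumptions are those of Theorem 2, and $C$ denotes various absolute constants. Let $K$ be $H-\mu N$ minus its lowest eigenvalue, so that $K\ge0$ and $K\Om=0$. With $\s_j^x,\s_j^y,\s_j^z$ the Pauli matrices of particle $j$, we write
\[N(g)=\sum_jg(x_j),\qquad T(g)=-\sum_j\partial_j\,g(x_j)\,\partial_j,\qquad S^a(g)=\sum_jg(x_j)\,\s_j^a.\]
When $g$ is the characteristic function of a set $X$ the first two are denoted by $N_X$ and $T_X$. Inequalities are meant as quadratic forms.

We use the following form of stability. If $g>0$ and $|g'|\le Cg$ then, for any fixed $C_0$,
\be \sum_{i\ne j}|V|(x_i-x_j)\,g(x_i)+C_0\,N(g)\le\frac12\,T(g)+C\int g.\label{stab}\ee
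To see this, cut the circle into cells of small length $\ell$. By the Pauli principle the Neumann kinetic energy of $n$ particles in a cell is at least $(n^3/C-C)/\ell^2$. Apply $\de(x-y)\le-t\,\partial_x^2+C(t^{-1}+\ell^{-1})$ with $t=1/Cn$. It shows that the left side costs, for each cell, a small fraction of the kinetic energy plus $C(n^3+n^2/\ell)$. For small enough $\ell$ the term $n^3/C\ell^2$ dominates.
\vs

\noi{\bf Lemma 1}. If $X$ is a union of intervals of length at least one, then
\[N_X+T_X\le C\,(K+|X|).\]

\noi{\bf Proof}. Let $g$ be the convolution of the characteristic function of $X$ with the periodization of $1/(2\pi\cosh x)$. Then $g\le1/2$, $|g'|+|g''|\le Cg$, $\int g=|X|/2$, and $g\ge1/C$ on $X$. Put $\chi=\sqrt{1-g}$. Every state has a $\chi$-localization \cite{lewin}. This is a mixed state on Fock space whose $k$-particle density matrices are the original ones multiplied on both sides by $\chi^{\otimes k}$. The expectation of $K$ in it is nonnegative. Subtracting that from the original expectation gives
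\[K\ge T(g)+N(\chi\chi'')-\mu N(g)+\sum_{i<j}V(x_i-x_j)\,(1-\chi(x_i)^2\chi(x_j)^2).\]
Now $|\chi\chi''|\le Cg$, and the last factor lies between 0 and $g(x_i)+g(x_j)$. So (\ref{stab}) gives $K\ge\frac12T(g)+N(g)-C\int g$.\qed

A {\it multiplier} localized in a bounded interval $I$ is an operator that multiplies wave functions by a spin matrix $A(x_1,\dots,x_N)$. We require that $A$ be symmetric in the particles, involve only the positions and spins of those in $I$, and be Lipschitz, with $\|A\|$ and each $\|\partial_jA\|$ bounded independently of $N$. Multipliers are held fixed as $L\to\iy$. They commute with the interaction, since it does not involve the spins.

A multiplier that is a real function of the $x_j$ and $\s_j^z$ will be called a {\it local function}. It is {\it odd} if it changes sign when all spins are reversed. Write $|\nabla G|^2=\sum_j(\partial_jG)^2$. For local functions $G$, and local functions $\chi_\al$ with $\sum\chi_\al^2=1$, we have the usual localization formulas
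\be \lb G\Om,KG\Om\rb=\lb|\nabla G|^2\rb,\qquad \sum_\al\chi_\al K\chi_\al=K+\sum_\al|\nabla\chi_\al|^2.\label{IMS}\ee
The same is true with $\s^x$ in place of $\s^z$.

We write $X\preceq Y$ if
\[\limsup_{L\to\iy}\,\lb A\Om,(X-Y)A\Om\rb\le0\]
for every multiplier $A$. Such inequalities may be added, and may be conjugated by multipliers.
\vs

\noi{\bf Lemma 2}. If $\vt$ is a real Lipschitz function with compact support, then
\[h\,S^x(\sin\vt)\preceq K+\tfrac14N(\vt'^2).\]

\noi{\bf Proof}. We first show that for every multiplier $A$ and either sign
\be \lb A\Om,KA\Om\rb\ge\pm h\,\Re\lb A\Om,[D,A]\Om\rb-o(1).\label{local}\ee
By spin reversal (\ref{gap}) holds for $\pm h$, and so $\lb D\rb=o(L)$. Let $A$ be localized in $I$. For small $t>0$ consider the quantum operation with Kraus operators $t^{1/2}A$ and $(1-tA^*A)^{1/2}$. The only part of $K\mp hD$ whose expectation it changes is $T_I\mp hD_I$. Expanding in $t$ and using $K\Om=0$, we find that the change is
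\[t\,\big(\lb A\Om,KA\Om\rb\mp h\,\Re\lb A\Om,[D,A]\Om\rb\big)+O(t^2)\,\lb T_I+N_I\rb.\]
The last expectation is bounded in $L$, by Lemma 1.

Now perform the operation in each of $\lfloor L/|I|\rfloor$ disjoint translates of $I$. The operations act on different particles, so the changes add, and by translation invariance they are equal. By (\ref{gap}) their sum is at least $-o(L)$. Letting $L\to\iy$ and then $t\to0$ gives (\ref{local}).

The multiplier $U=\exp(iS^y(\vt)/2)$ satisfies
\[U^*KU+UKU^*=2K+\tfrac12N(\vt'^2),\qquad U^*DU-UDU^*=2S^x(\sin\vt).\]
Apply (\ref{local}) to $UA$ with the upper sign and to $U^*A$ with the lower sign, and add. The terms $\lb A\Om,AD\Om\rb$ cancel, and the lemma follows.\qed

The next lemma says that each interval in which an odd function is far from zero costs an energy of order $h$. For an interval $J$ we denote by $J^*$ the concentric interval three times as long.
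\vs

\noi{\bf Lemma 3}. Let $\cS$ be a finite set of cells of a grid of mesh $\ell$. For each $J\in\cS$ let $\phi_J$ be an odd local function localized in $J$. Then
\[h\sum_{J\in\cS}\sin^2\phi_J\preceq C\,\Big(K+\sum_{J\in\cS}\big(|\nabla\phi_J|^2+\ell^{-2}N_{J^*}\big)\Big).\]

\noi{\bf Proof}. By splitting $\cS$ in three we may assume that the $J^*$ do not overlap. Let $\vt_J$ equal $\pi/2$ on $J$, vanish off $J^*$, and be linear in between. Put $Z_J=S^x(\sin\vt_J)$, and let $\Pi_J$ be the projection onto $|Z_J|\ge1$.

Choose Lipschitz functions on $\R$ with $\chi_{-1}^2+\chi_0^2+\chi_1^2=1$, where $\chi_0$ vanishes for $|t|\ge1$ and $\chi_{\pm1}$ vanishes unless $\pm t\ge1/2$. For each choice of $e_J\in\{-1,0,1\}$ apply Lemma 2 to $\vt=\sum e_J\vt_J$ and conjugate by $\prod\chi_{e_J}(Z_J)$. Summing over the choices and using (\ref{IMS}) gives
\be \frac h2\sum_J\Pi_J\preceq K+C\ell^{-2}\sum_JN_{J^*}.\label{Pi}\ee

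For fixed positions, $g_J=\sin\phi_J$ is a linear combination of products of an odd number of the $\s_j^z$ with $x_j\in J$. Each such product changes $Z_J$ by twice an odd integer. Therefore $(1-\Pi_J)g_J(1-\Pi_J)=0$, so $\|(1-\Pi_J)g_J\Psi\|\le\|\Pi_J\Psi\|$ for all $\Psi$. This means that
\[g_J^2\le\Pi_J+g_J\Pi_Jg_J.\]
The sum of the first terms is bounded by (\ref{Pi}). For the second terms, conjugate (\ref{Pi}) by each product that contains, for every $J$, either $\sin\phi_J$ or $\cos\phi_J$, and add. The left side is then at least $\frac h2\sum g_J\Pi_Jg_J$, and by (\ref{IMS}) the right side increases by $\sum|\nabla\phi_J|^2$.\qed

One consequence is a Poincar\'e inequality. For every odd local function $G$,
\be h\,\lb G^2\rb\le C\,\lb|\nabla G|^2\rb+o(1)\qquad(L\to\iy).\label{poincare}\ee
To get it, take in Lemma 3 a single long interval $J$ and for $\phi_J$ a small multiple of $G$, and evaluate in $\Om$. By Lemma 1, $\ell^{-2}\lb N_{J^*}\rb\le C/\ell$, and $\ell$ may be taken as large as we like.

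\bc{\bf 3. Proof of the clustering theorem}\ec

Put $\ell_0=C_1/h$, where $C_1\ge1$ will be a large absolute constant, and set
\[\ell_k=2^k\ell_0,\qquad\de_k=2^{-k/4}/8.\]
Let $\tau_k$ be the continuous odd function that vanishes on $[0,\de_k]$, is linear on $[\de_k,\frac12-\de_k]$, and satisfies $\tau_k(t+\frac12)=\tau_k(t)+\frac12$. Its slope is at most $(1-4\de_k)^{-1}$, and the product of these numbers over all $k$ is finite. Let $\varphi_k$ be an odd function of period one such that $|\varphi_k'|\le C/\de_k$, and $|\varphi_k|=\pi/2$ wherever $\tau_k'\ne0$.

Take an interval $J_0$ of length $\ell_p$ and bisect it repeatedly. We say that the resulting intervals of length $\ell_k$ have level $k$. Fix $x_0$ to the left of $J_0$, and let $y(x)$ be the sum of the $\s_j^z$ with $x_0<x_j\le x$. For $J$ of level 0 let $m_J$ be the average of $y$ over $J$. Then define recursively, for $J$ of level $k$,
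\[\Phi_J=\tau_k(m_J),\qquad\phi_J=\varphi_k(m_J),\]
where for $k>0$ the number $m_J$ is the average of $\Phi_{J'}$ over the two halves $J'$ of $J$.

Adding an integer to $y$ adds the same integer to $m_J$ and $\Phi_J$. Hence $\phi_J$ is an odd local function localized in $J$. By the chain rule $|\partial_jm_J|\le C/\ell_k$, so
\be |\nabla\phi_J|^2\le C\,\de_k^{-2}\,\ell_k^{-2}\,N_J.\label{gradphi}\ee
(In gradients we ignore the jump by an integer when a particle passes $x_0$.) The same argument bounds $|\nabla\Phi_{J_0}|^2$ by $CN_{J_0}/\ell_p^2$, which is typically of order $1/\ell_p$. The point of the construction is that much more is true.
\vs

\noi{\bf Lemma 4}. If $C_1$ is large enough then, for all $p$,
\[|\nabla\Phi_{J_0}|^2\preceq C\,(\ell_0/\ell_p)^2\,(K+h).\]

\noi{\bf Proof}. Let $b_J$ be the product of $\sin^2\phi_{J'}$ over the intervals $J'$ of the construction that strictly contain $J$. Define
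\[n_k=\sum_{{\rm level}\ k}b_J\sin^2\phi_J,\qquad X_k=\sum_{{\rm level}\ k}b_J\,N_{J^*},\qquad Y=\sum_{k=0}^p\de_k^{-2}\,\ell_k^{-2}\,X_k.\]
If $x_j$ lies in the interval $J$ of level 0, then $\partial_j\Phi_{J_0}$ vanishes unless $\tau'\ne0$ at every interval containing $J$, and in that case $b_J=1$. Therefore
\[|\nabla\Phi_{J_0}|^2\le C\,\ell_p^{-2}X_0\le C\,(\ell_0/\ell_p)^2\,Y,\]
and it suffices to show that $Y\preceq K+h$.

Fix $k$. We build a partition of unity by examining intervals, beginning with $J_0$. An examined interval $J$ of level greater than $k$ is either opened, with a factor $\sin\phi_J$, or closed, with a factor $\cos\phi_J$. The two halves of an opened interval are examined in turn. Each outcome $\al$ gives a product $\chi_\al$ of factors and a set $\cS_\al$ of examined intervals of level $k$.

We have $\sum\chi_\al^2=1$, and the sum of $\chi_\al^2$ over the $\al$ with $J\in\cS_\al$ equals $b_J$. Replacing a function $\chi$ by the pair $\chi\sin\phi,\ \chi\cos\phi$ adds $\chi^2|\nabla\phi|^2$ to the sum of the squared gradients. So by (\ref{gradphi})
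\[\sum_\al|\nabla\chi_\al|^2=\sum_{{\rm level}>k}b_J\,|\nabla\phi_J|^2\le CY.\]

Apply Lemma 3 to $\cS_\al$, conjugate by $\chi_\al$, and sum over $\al$. Do the same with Lemma 1 and the union of the $J^*$ for $J\in\cS_\al$. We obtain
\[h\,n_k\preceq C\,(K+Y),\qquad X_k\preceq C\,\Big(K+Y+\ell_k\sum_{{\rm level}\ k}b_J\Big).\]
The last sum equals $2n_{k+1}$ when $k<p$ and equals 1 when $k=p$. In both cases $X_k\preceq C\,(\ell_k/h)\,(K+Y+h)$. Hence
\[Y\preceq\frac Ch\sum_{k\ge0}\frac1{\de_k^2\,\ell_k}\,(K+Y+h)\le\frac C{C_1}\,(K+Y+h).\]
Taking $C_1\ge2C$ gives $Y\preceq K+h$.\qed

We can now prove Theorem 2. We may assume $r\ge\ell_0$, and choose $p$ so that $r/2<\ell_p\le r$. Let $J_-$ and $J_+$ be the intervals of length $\ell_p$ that adjoin $I$ on the left and on the right. With one point $x_0$ for both, put
\[\Phi=\Phi_{J_+}-\Phi_{J_-}.\]
This function is odd, Lipschitz, and independent of $x_0$, and Lemma 4 holds for it. Moreover $\Phi-D_I$ involves only the particles in $J_\pm$, so $[\Phi,O]=qO$. If $\Pi$ is the projection onto $|\Phi|\ge1/2$, then $(1-\Pi)O(1-\Pi)=0$ because $q$ is a nonzero integer. Therefore
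\be |\lb O\rb|\le2\,\|O\|\,\lb\Pi\rb^{1/2}.\label{OPi}\ee

Let $\tilde\Phi$ be $\Phi$ truncated to $[-\frac12,\frac12]$. For $t>0$ put $G=\sinh t\tilde\Phi$, $F=\cosh t\tilde\Phi$ and $\mathcal D=\lb|\nabla G|^2\rb$. By Lemma 4, evaluated in $F\Om$, and (\ref{IMS}),
\[\mathcal D\le t^2\lb F^2|\nabla\Phi|^2\rb\le C\,(t\ell_0/\ell_p)^2\,\big(\lb|\nabla F|^2\rb+h\lb F^2\rb\big)+o(1).\]
Here $\lb|\nabla F|^2\rb\le\mathcal D$, and by (\ref{poincare})
\[h\lb F^2\rb=h+h\lb G^2\rb\le h+C\mathcal D+o(1).\]
So if $t$ is a small enough absolute constant times $\ell_p/\ell_0$, then $\mathcal D\le h+o(1)$. By (\ref{poincare}) again, $\lb G^2\rb\le C+o(1)$. Thus $\lb\Pi\rb\le Ce^{-t}+o(1)$ with $t\ge hr/C$, and Theorem 2 follows from (\ref{OPi}).

\bc{\bf 4. The Hubbard chain}\ec

The Bethe roots of the attractive gas are complex. On a lattice one can exchange particles and holes of one spin and arrive at a repulsive problem, whose roots are real. So we consider, on a ring of $L$ sites,
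\be H(u)=-\sum_{x,\s}(c_{x\s}^*c_{x+1,\s}+c_{x+1,\s}^*c_{x\s})+4u\sum_xn_{x\uparrow}n_{x\downarrow}.\label{hub}\ee
There are $N$ particles, of which $M$ have spin down. We take $N$ even, $M$ odd, and $2M\le N\le L$. By the Perron-Frobenius theorem the lowest eigenvalue $E(u)$ is then simple for all $u$ \cite[\S2]{LW2}.

For $u>0$ put $\theta(x)=2\arctan(x/u)$, $I_j=j-(N+1)/2$ and $J_\al=\al-(M+1)/2$. The Lieb-Wu equations are
\be Lk_j+\sum_{\al=1}^M\theta(\sin k_j-\la_\al)=2\pi I_j,\label{LW1}\ee
\be \sum_{j=1}^N\theta(\la_\al-\sin k_j)-\sum_{\beta=1}^M\theta\Big(\frac{\la_\al-\la_\beta}2\Big)=2\pi J_\al.\label{LW2}\ee
We call a real solution {\it admissible} if $-\pi<k_1<\dots<k_N<\pi$, $\la_1<\dots<\la_M$, and both sets are symmetric about zero.

We use the following result of Woynarovich \cite{woy}, derived in full in \cite[\S II.A and App.~A]{deg}. A solution with distinct $k_j$ and distinct $\la_\al$ gives a vector $\Psi$, possibly zero, with $H(u)\Psi=(-2\sum\cos k_j)\Psi$. For $x_{Q1}\le\dots\le x_{QN}$ it equals
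\be \sum_{P\in S_N}\sgn(PQ)\,e^{i\sum_jk_{Pj}x_{Qj}}\sum_{\pi\in S_M}\prod_{l<m}\frac{\la_{\pi l}-\la_{\pi m}-2iu}{\la_{\pi l}-\la_{\pi m}}\prod_{l=1}^MF_P(\la_{\pi l},y_l),\label{wave}\ee
where $y_1<\dots<y_M$ are the places of the down spins in the ordered list and
\[F_P(\la,y)=\frac1{\la-\sin k_{Py}+iu}\prod_{j<y}\frac{\la-\sin k_{Pj}-iu}{\la-\sin k_{Pj}+iu}.\]

Add the equations (\ref{LW2}) for the $r$ largest $\la_\al$. This gives $N\theta(\la_{M-r+1}-1)\le2\pi(M-r)\le\pi(N-2r)$, so every admissible solution satisfies
\be \la_{M-r+1}\le1+u\cot(\pi r/N)\qquad(1\le r\le M).\label{tight}\ee
Two roots cannot meet, since their $I_j$ or $J_\al$ differ. Also $k_N=\pi$ would give $L=N-1$. Hence the admissible solutions with $u$ in a compact subset of $(0,\iy)$ form a compact set.
\vs

\noi{\bf Lemma 5}. For small $u>0$ there is exactly one admissible solution. It is analytic in $u$, and $-2\sum\cos k_j=E(u)$.
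\vs

\noi{\bf Proof}. Take any sequence of admissible solutions with $u\to0$. We pass to a subsequence along which the roots and all the terms $\theta$ converge, and determine the limit in three steps.

(i) {\it We have $(\la_{\al+1}-\la_\al)/u\to\iy$.} Suppose not. Call a root near if $(\la_\beta-\la_\al)/u$ or $(\sin k_j-\la_\al)/u$ has a finite limit, which we denote by $\Lambda_\beta$ or $S_j$. Subtracting (\ref{LW2}) for $\al$ from (\ref{LW2}) for $\al+1$ gives
\be \pi=\sum_{j\ {\rm near}}\Big[\arctan(x-S_j)\Big]_{\Lambda_\al}^{\Lambda_{\al+1}}-\sum_{\beta\ {\rm near}}\Big[\arctan\frac{x-\Lambda_\beta}2\Big]_{\Lambda_\al}^{\Lambda_{\al+1}}.\label{cluster}\ee
The near $k_j$ with $\cos k_j\ge0$ have a common limit. So by (\ref{LW1}) their $S_j$ are distinct zeros of a polynomial
\[W(x)=p(x+i)-\zeta\,p(x-i),\qquad p(x)=\prod(x-\Lambda_\beta),\quad|\zeta|=1,\]
all of whose zeros are real. For real $x$ the ratio $W(x+i)/p(x+2i)$ has positive real part, and it equals 1 at each $\Lambda_\beta$. Comparing arguments, we see that these $j$ contribute to the first sum in (\ref{cluster}) no more than the second sum.

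There is at most one near $k_j$ with $\cos k_j<0$. For if there were two, taken mod $2\pi$ in $(\pi/2,3\pi/2)$, they would have a common limit. The left side of (\ref{LW1}) would increase by at least $2\pi$ from the smaller to the larger, although the sum in it decreases. A single root contributes less than $\pi$, so (\ref{cluster}) is impossible.

(ii) {\it The limit $b_{j\al}$ of $\theta(\sin k_j-\la_\al)$ equals $\pi\,\sgn(I_j-2J_\al)$.} In this step $k_j$ and $\la_\al$ denote the limits. Put $\beta_j=\sum_\al b_{j\al}$, and let $[x]$ be the point of $[-\pi,\pi]$ nearest to $x$. By (i),
\be b_{j\al}=[\beta_j-2\pi J_\al],\qquad Lk_j=2\pi I_j-\beta_j,\qquad\sum_jb_{j\al}=-4\pi J_\al.\label{limit}\ee
By symmetry $\beta_jI_j\ge0$, and we need only consider $J_\al\ge0$. By (\ref{tight}) we may write $\la_\al=\sin q_\al$ with $0\le q_\al\le\pi/2$. Put $d_\al=Lq_\al-2\pi J_\al$, which is zero when $J_\al=0$.

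If $J_\al\ge1$ and $b_{j\al}>-\pi$, then $I_j>0$ and $k_j\ge q_\al$. So $b_{j\al}\le[2\pi(I_j-2J_\al)-d_\al]$ for all $j$. Summing over $j$ shows that $d_\al\le0$, and that (ii) holds for this $\al$ if $d_\al=0$.

Now suppose $b_{j\al}<\pi$ for some $I_j>2J_\al\ge0$. Decreasing $\al$ if necessary, we may assume $\beta_j\ge2\pi J_\al-\pi$. Since $\sin k_j\le\la_\al$, either $k_j\le q_\al$ or $k_j\ge\pi-q_\al$. The first gives $\beta_j-2\pi J_\al\ge\pi$, which is false. The second gives $2\pi I_j\ge(L-1)\pi-d_\al$. As $2I_j\le L-1$, this forces $d_\al=0$ and $\beta_j=2\pi J_\al-\pi$. Then $J_\al\ge1$, a case already settled. So $b_{j\al}=\pi$ whenever $I_j>2J_\al$, and by (\ref{limit}) all the others equal $-\pi$.

(iii) Let $k_\al^\pm$ be the roots with $I_j=2J_\al\pm\frac12$. By (ii) both tend to $q_\al=2\pi J_\al/L$, and $\la_\al\to\sin q_\al$. The other $k_j$ tend to $2\pi(I_j-\frac M2\,\sgn\,I_j)/L$, where the sine differs from every $\sin q_\al$. The limits are the momenta of the free ground state. Dropping the index $\al$, put
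\[t=\sqrt u,\quad k^\pm=q+t\kappa^\pm,\quad\la=\sin q+t\omega,\quad\xi^\pm=\frac{\sin k^\pm-\la}t,\quad z^\pm=2\arctan\frac t{\xi^\pm}.\]
The equations for these roots are
\be Lt\kappa^\pm=z^\pm+O(t^2),\qquad z^++z^-=O(t^2),\label{pair}\ee
and the other $k_j$ differ from their limits by $O(t^2)$. Each $O(t^2)$ is $t^2$ times an analytic function of $t$ and the roots.

By (ii), $z^\pm\to0$ and $\pm z^\pm>0$. We compute $\sin k^+-\sin k^-$ once from (\ref{pair}) and once from $\xi^\pm=t\cot(z^\pm/2)$. This gives $-z^+z^-\sim2Lt^2/\cos q$. Hence $\kappa^\pm\to\pm(2/L\cos q)^{1/2}$ and $\omega\to0$.

At $t=0$ we have $\xi^\pm=\kappa^\pm\cos q-\omega$. The equations (\ref{pair}), divided by $t$, then say that $(\kappa^+,\kappa^-,\omega)$ is a critical point of
\[\tfrac12L\cos q\,\big((\kappa^+)^2+(\kappa^-)^2\big)-2\log\xi^+-2\log(-\xi^-).\]
The Hessian is positive definite. By the implicit function theorem there is, for small $t$, exactly one solution near this point, and it is analytic in $t$. It is ordered, and by uniqueness it is symmetric. We have shown that every admissible solution with small $u$ is this one.

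Finally, multiply (\ref{wave}) by $t^M$ and let $t\to0$. All the ratios in it tend to 1. The factor $t/(\la_\al-\sin k_j+iu)$ tends to $\mp1/|\xi_\al^+|$ if $k_j=k_\al^\pm$, and to 0 otherwise. So in the limit each pair $k_\al^\pm$ is in a spin singlet and the other momenta have spin up. This is a nonzero multiple of the free ground state. Thus for small $u$ the number $-2\sum\cos k_j$ is an eigenvalue. It tends to the simple eigenvalue $E(0)$, so it equals $E(u)$.\qed

\noi{\bf Lemma 6}. For every $u>0$ there is an admissible solution with $-2\sum\cos k_j=E(u)$.
\vs

\noi{\bf Proof}. After exponentiation (\ref{LW1}) and (\ref{LW2}) are polynomial equations in $u$, the $\tan(k_j/2)$ and the $\la_\al$. The admissible solutions form a union of components of a semialgebraic set. So on the arc of Lemma 5 these coordinates are algebraic functions of $u$. Let $\Sigma$ be the compact Riemann surface of the field they generate. Its real points form a finite number of circles. Let $\Gamma$ be the component of the set of real points with $0<u<\iy$ that contains our arc. It is an open arc, and $u\to0$ at one end.

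The points of $\Gamma$ that give admissible solutions form an open set, since the polynomial equations and the symmetry hold identically on $\Sigma$. They form a closed set by the compactness noted above. So all points of $\Gamma$ do.

Likewise $\det(H(u)+2\sum\cos k_j)$ vanishes identically on $\Sigma$. Thus $-2\sum\cos k_j$ is an eigenvalue that varies continuously on $\Gamma$. As $E(u)$ is simple, the two agree on all of $\Gamma$.

At the other end of $\Gamma$ either $u\to0$ or $u\to\iy$. In the first case the two ends would carry the same solutions, by Lemma 5. This cannot be, since the coordinates separate the points of $\Sigma$ with finitely many exceptions. So $u$ takes every positive value on $\Gamma$.\qed

\bc{\bf 5. The gap on the lattice}\ec

The kernels (\ref{kernels}) have Fourier transforms $e^{-nu|\omega|}$ and $1/(2\cosh u\omega)$. Put $R=a_1*s$. Both $s$ and $R$ are positive, even, decreasing in $|x|$, and have integral $1/2$. Also
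\[s+a_2*s=a_1,\qquad R+a_2*R=a_2.\]
Let $w(x)=(1-x^2)^{-1/2}/2\pi$ and $v(x)=4(1-x^2)^{1/2}$ for $|x|<1$, and let both vanish elsewhere.

The operator $1-2R*$ has symbol $\tanh u|\omega|$. Up to sign it is the Hilbert transform followed by convolution with $1/(2u\sinh(\pi x/2u))$. The Hilbert transforms of $w$ and $v$ are elementary, and we find for $|x|<1$
\be w-2R*w=\frac1{4\pi u}\int_{|t|>1}\frac{(t^2-1)^{-1/2}\,dt}{|\sinh(\pi(t-x)/2u)|},\label{w}\ee
\be R*v-\frac v2=-2u+\frac1u\int_{|t|>1}\frac{(t^2-1)^{1/2}\,dt}{|\sinh(\pi(t-x)/2u)|}.\label{v}\ee
The first is positive, and the second is even and convex.

Now let $L\to\iy$ with $N/L\to n$ and $M/L\to m$, where $0<2m\le n\le1$. It is standard that the ground state energy per site has a limit, which is continuous in the densities and independent of the boundary conditions. Give mass $1/L$ to each root in Lemma 6. By (\ref{tight}), along a subsequence the $k_j$ and $\la_\al$ have limiting distributions $\nu$ and $\s$, of masses $n$ and $m$. The energy per site is $-2\int\cos k\,d\nu$.

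Let $\tilde\nu$ be the image of $\nu$ under $k\mapsto\sin k$, and put
\[F=a_1*\s,\qquad\nu_0(k)=\frac1{2\pi}+\cos k\,F(\sin k),\qquad\s_0=a_1*\tilde\nu-a_2*\s.\]
The left sides of (\ref{LW1}) and (\ref{LW2}), divided by $2\pi L$, converge to primitives of $\nu_0$ and $\s_0$. At the roots they count the roots. So the distribution functions of $\nu$ and $\s$ are Lipschitz, and on the supports they agree with these primitives. Hence $\nu$ and $\s$ have densities, equal to $\nu_0$ and $\s_0$ on their supports.

We claim that $\bar\nu=\nu_0-\nu$ and $\bar\s=\s_0-\s$ are nonnegative. From the definitions,
\be \s_0=s*\tilde\nu+R*\bar\s,\qquad F=R*\tilde\nu-s*\bar\s.\label{holes}\ee
By the first equation the supremum of the negative part of $\s_0$ is at most half of itself. So $\s_0>0$ and $\bar\s\ge0$. It follows also that the support of $\s$ has no gaps, since the primitive of $\s_0$ would be the same at the two ends of a gap.

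The two points $k$ with $\sin k=x$ contribute to $\tilde\nu(x)$ the amounts $w+F$ and $w-F$ if they lie in the support of $\nu$, and nothing otherwise. So $\tilde\nu\le2w+(F-w)_+$ on $(-1,1)$. By (\ref{holes}) and (\ref{w}), the supremum of $(F-w)_+$ on $(-1,1)$ is at most half of itself. Thus $F\le w$, which says that $\nu_0\ge0$. This proves the claim.
\vs

\noi{\bf Lemma 7}. Let $P'(\mu',h')$ be the limit of $L^{-1}\inf{\rm spec}\,(H(-u)-\mu'N-h'D)$, and suppose $b=-4u-2\mu'\ge0$. Then the equation
\be e=b-a_1*v-a_2*e_-\label{e}\ee
has a bounded solution that is even and nondecreasing in $|\la|$, and
\[P'(\mu',h')=2\int e_-\,(a_1*w)\qquad{\rm for}\quad|h'|\le\De':=-2-\mu'-(a_1*e_-)(0).\]

\noi{\bf Proof}. Equation (\ref{e}) is equivalent to $e=b/2-s*v+R*e_+$. The right side is a contraction in the supremum norm, and it preserves the class of even functions nondecreasing in $|\la|$. This gives $e$. Convolving (\ref{e}) with $s$, we get $a_1*e_-=b/2-R*v-s*e_+$. Therefore
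\[\kappa(k):=2\cos k-\mu'-(a_1*e_-)(\sin k)=2\cos k+2u+(R*v+s*e_+)(\sin k).\]
By (\ref{v}), and since $s*e_+$ is smallest at zero, $\kappa(k)\ge\kappa(\pi)=\De'$.

Let $\mathcal E$ be the lowest energy per site of $H(-u)-\mu'N$ at spin densities $m+p$ and $m$, where $m>0$, $p\ge0$ and $2m+p\le1$. Exchanging up-spin particles and holes turns this into the repulsive problem with $n=1-p$, and adds $-4um$ to the energy. Since $\int\nu_0=1$ we have $p=\int\bar\nu$, and so
\[\mathcal E=-2\int\cos k\,\nu+bm-\mu'p=\int\s\,(b-a_1*v)+\int(2\cos k-\mu')\,\bar\nu.\]
We substitute $b-a_1*v=e_++e_-+a_2*e_-$ and use $\s+a_2*\s=a_1*\tilde\nu-\bar\s$. The image of $\nu_0$ under the sine is $2w$, so the result is
\be \mathcal E=2\int e_-\,(a_1*w)+\int e_+\,\s+\int|e_-|\,\bar\s+\int\kappa\,\bar\nu.\label{dual}\ee
Hence $\mathcal E\ge2\int e_-\,(a_1*w)+\De'|p|$.

By continuity and spin reversal this holds whenever the total density is at most one. It then holds for all densities. Indeed $H(-u)+2uN$ is invariant under the exchange of all particles and holes, and the remaining term $bN/2$ is smaller on the side of lower density.

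It remains to attain equality with $p=0$. If $e_-=0$ the empty state does so. Otherwise take $p=0$, so that $\bar\nu=0$ and $\tilde\nu=2w$. Let $[-B',B']$ be the support of $\s$. Solving the first equation of (\ref{holes}) by iteration, we see that $\int\bar\s$ is a continuous, strictly decreasing function of $B'\in(0,\iy]$, and that $m=(1-\int\bar\s)/2$. So $m\mapsto B'$ maps $(0,\frac12]$ onto $(0,\iy]$. Choose $m$ so that $\s$ and $e_-$ have the same support. Then the last three terms in (\ref{dual}) vanish.\qed

\bc{\bf 6. The Fermi gas}\ec

We return to the gas. Let $P(\mu,h)$ be the limit of $L^{-1}\inf{\rm spec}\,(H-\mu N-hD)$.
\vs

\noi{\bf Lemma 8}. For $|h|\le\De$ we have $P(\mu,h)=\pi^{-1}\int\ep_-$.
\vs

\noi{\bf Proof}. In Lemma 7 take $u=\eta c/2$, $\mu'=-2+\eta^2\mu$ and $h'=\eta^2h$. Then the lattice operator, divided by $\eta^2$, is the finite difference approximation to $H-\mu N-hD$ with spacing $\eta$. We first check that $P$ exists and that $\eta^{-3}P'\to P$ as $\eta\to0$.

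Let $P^{\rm N}_\ell$ and $P^{\rm D}_\ell$ be the lowest energies per unit length on $[0,\ell]$ with Neumann and Dirichlet conditions. By decoupling, the upper and lower limits defining $P$ lie between them, and the same holds on the lattice. For fixed $\ell$ the lattice quantities converge to $P^{\rm N}_\ell$ and $P^{\rm D}_\ell$. This is because the discrete form of (\ref{stab}) bounds the particle number uniformly in $\eta$, and for fixed particle number the interaction is a compact perturbation of the kinetic form.

So it is enough that $P_\ell^{\rm D}-P_\ell^{\rm N}\to0$. In a Neumann ground state $T+N$ has expectation $O(\ell)$. Within $\sqrt\ell$ of each end we can therefore find a unit interval on which it is $O(\sqrt\ell)$. Localize the state, as in Lemma 1, with a function $\chi$ that passes from 0 to 1 across these two intervals. The result satisfies Dirichlet conditions, and by (\ref{stab}) the energy has risen by at most $O(\sqrt\ell)$.

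Next, the lattice kernel satisfies $(a_1*v)(x)=4\,\Re\sqrt{1-(x+iu)^2}-4u$. Hence $\ep^\eta(\la)=\eta^{-2}e(\eta\la)$ satisfies $\ep^\eta=d^\eta-a_2*\ep_-^\eta$, where now $u=c/2$ and
\[d^\eta(\la)=4\eta^{-2}\Big(1-\Re\sqrt{1-\eta^2(\la+ic/2)^2}\Big)-2\mu\ \to\ d(\la):=2\la^2-c^2/2-2\mu.\]
Since $\ep^\eta\ge d^\eta$ and $d^\eta$ increases with $|\la|$, the functions $\ep_-^\eta$ are uniformly bounded and have uniformly bounded supports. By the equation they are equicontinuous. So every subsequence has a limit point, which solves (\ref{dressed}).

The solution is unique. For if $\de\ep$ and $\de\ep_-$ are the differences for two solutions, then
\[\|\de\ep_-\|_2^2\le(\de\ep_-,\de\ep)=-(\de\ep_-,a_2*\de\ep_-)\le0.\]
Therefore $\ep^\eta\to\ep$. The limit is even, analytic and nondecreasing in $|\la|$, and $\ep_-\ne0$ because $d(0)<0$. Since $2w(0)=1/\pi$, we obtain
\[\eta^{-3}P'(\mu',0)\to\frac1\pi\int\ep_-,\qquad\eta^{-2}\De'\to-\mu-(a_1*\ep_-)(0).\]
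Convolving (\ref{dressed}) with $s$ and using $\int s\,d=-\mu$ shows that the second limit is (\ref{Delta}). The lemma follows for $|h|<\De$, and for $|h|=\De$ by continuity.\qed

We now identify the density. Write $P(\mu)=P(\mu,0)$, and extend the solution $f$ of (\ref{gaudineq}) by zero. It satisfies $0<f<1$ on $[-B,B]$ (see the proof of Lemma 1 in \cite{TW}), so $0\le f+a_2*f\le1$ everywhere. If tildes refer to another value $\tilde\mu$, then
\[\int f\,\tilde d=\int f\,(\tilde\ep+a_2*\tilde\ep_-)\ge\int\tilde\ep_-\,(f+a_2*f)\ge\int\tilde\ep_-,\]
with equality when $\tilde\mu=\mu$. So $-\rho$ is a supergradient of the concave function $P$ at $\mu$. By the uniqueness of $\ep$, the numbers $B$ and $\rho$ depend continuously on $\mu$. Hence $P$ is differentiable and $\lb N\rb/L\to\rho$.

For $\mu>0$, comparison with the free gas gives $P(\mu)\le-4\mu^{3/2}/3\pi$. By concavity and (\ref{stab}), $P(\mu)\ge P(0)-\mu\rho\ge-Cc^3-\mu\rho$. So in all cases $|\mu|\le C(\rho+c)^2$. Since $\rho\to0$ as $\mu\to-c^2/4$, it follows that every density occurs. Also $\ep\ge d(0)$ gives $\De\le\mu+c^2/2$.

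We may therefore take $1/C(\rho+c)$ as the unit of length, so that $c,\,|\mu|,\,\De\le1$. By Lemma 8, Theorem 2 applies with $h=\De$. For $0<\de\le1$ let $O$ be the product of the average of $\psi_\s^*$ over $[x,x+\de]$ and the average of $\psi_\s$ over $[0,\de]$. Then $\|O\|\le1/\de$. The density matrix has derivative at most $(\lb N\rb\lb T(1)\rb)^{1/2}/L\le C$. So for $|x|\ge3$
\[\limsup_{L\to\iy}|\lb\psi_\s^*(x)\,\psi_\s(0)\rb|\le C\de+C\de^{-1}e^{-\De(|x|-2)/C}.\]
For $|x|<3$ the left side is at most $\rho\le1$. Optimizing over $\de$ and restoring the unit of length gives (\ref{main}).

\bc{\bf 7. Asymptotics of \boldmath$\De$}\ec

We take $c=1$. Since $\rho\le4B/\pi$, the limit $\g\to0$ is the limit $B\to\iy$. From (\ref{Delta}) and $\ep(B)=0$,
\be \De\sim2\int_B^\iy e^{-\pi\la}\,\ep(\la)\,d\la=\frac2\pi\int_B^\iy e^{-\pi\la}\,\ep'(\la)\,d\la.\label{edge}\ee
Let $\chi$ be the characteristic function of $[-B,B]$, and let $l(\la)$ be $\la/B$ truncated to $[-1,1]$. Put $\phi_B=l-a_2*(\chi\ep')/4B$. Differentiating (\ref{dressed}), we see that $\phi_B=\ep'/4B$ on $[-B,B]$, and $\phi_B=\ep'/4B-(\la-B)/B$ for $\la>B$. It follows that
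\[\phi_B=l-R*l+R*((1-\chi)\phi_B).\]
Because $\int R=1/2$, this gives $|\phi_B|\le3$. With Fatou's lemma it also gives $\phi_B(B+x)\to\phi(x)$, where $\phi$ is the bounded solution of
\[\phi(x)-\int_0^\iy R(x-y)\,\phi(y)\,dy=\frac12.\]

On $x>0$ this is a Wiener-Hopf equation with symbol $(1+e^{-|\xi|})^{-1}$. The factorization $(1+e^{-|\xi|})/2=\s_+(\xi)\s_-(\xi)$ with $\s_\pm(0)=1$ is given in \cite[\S3]{TW}:
\[\s_+(\xi)=\pi^{1/2}\exp\Big\{\frac\xi{2\pi i}\big(\log(-i\xi)-\log2\pi-1\big)\Big\}\Big/\,\Gamma\Big(\frac12+\frac\xi{2\pi i}\Big).\]
The solution satisfies $\int_0^\iy e^{i\xi x}\phi(x)\,dx=i\s_+(\xi)/\xi$, and $\s_+(i\pi)=(\pi/2e)^{1/2}$. So (\ref{edge}) becomes
\[\De\sim\frac{8B}{\pi^2}\Big(\frac\pi{2e}\Big)^{1/2}e^{-\pi B}.\]
Finally, the asymptotic formula for the integral of $f$ proved in \cite[\S5]{TW} reads, in our notation,
\[\pi^2/\g=2\pi B+\log(\pi eB)+o(1).\]
In particular $B\sim\pi/2\g=k_F$. Eliminating $B$ gives (\ref{KO}), and this completes the proof of Theorem 1.

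\end{document}
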